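\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newenvironment{enumeratei}{\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=.5ex]}{\end{enumerate}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{\mathrm{(d)}}{\longrightarrow}}
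\newcommand{\toP}{\stackrel{\pr}{\longrightarrow}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\N}{N}

\begin{document}
\title[Limit laws for 1--D LRFPP]{Limit laws for one-dimensional long-range first-passage percolation: sharp conditions, critical exponents and the sublinear regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the limit laws of the passage time $T_n=T(0,n)$ for long-range first-passage percolation on $\dZ$, with edge times $|x-y|^\alpha\omega_{x,y}$ and $\alpha>1$, whenever $T_n$ grows linearly. The positive i.i.d.\ weights may have any law. With $R=\omega^{-1/(\alpha-1)}$, growth is linear if and only if $\E R^2<\infty$. In that case the central limit theorem on the scale $\sqrt n$ holds if and only if $\E R^3<\infty$. When $\E R^2<\infty=\E R^3$, the fluctuations are those of an explicit i.i.d.\ sum, and we determine exactly when they converge. For weights with $\pr(\omega\le t)$ regularly varying at zero with index $\theta$, we find the limit law for every $\alpha>2/\theta$. For power laws this includes Gaussian fluctuations of order $\sqrt{n\log n}$ at $\alpha=1+3/\theta$, and growth of order $n/(\log n)^{1/\theta}$, with an explicit constant and $1$-stable fluctuations, at $\alpha=1+2/\theta$. Below that value, the rescaled passage time converges to a continuum Poisson passage time. These results extend the Gaussian and stable limit theorems of Chatterjee and Dey.
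\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Model}
Attach to the edges $e=\{x,y\}$ of the complete graph on $\dZ$ independent copies $\omega_e$ of a random variable $\omega\in(0,\infty)$ with distribution function $F$. An edge has length $d_e=|x-y|$ and passage time
\[
t_e=t_{x,y}:=d_e^\alpha\,\omega_e,\qquad \alpha>0 .
\]
The time $t(\pi)$ of a finite path is the sum of its edge times. We let $T(x,y)$ be the infimum of $t(\pi)$ over paths from $x$ to $y$, and $T_n:=T(0,n)$.

Chatterjee and Dey~\cite{CD26} study this model when $F(t)=t^{\theta+o(1)}$ at zero and $\E\omega^\zeta<\infty$ for some $\zeta>0$. They prove a central limit theorem for $\alpha>1+3/\theta$. For regularly varying $F$ they prove a stable limit theorem when $1+2/\theta<\alpha<1+3/\theta$. Both endpoints are left open, and for $\alpha<1+2/\theta$ they show that $T_n/n\to0$. We replace their hypotheses by necessary and sufficient ones, settle both endpoints, and continue down to $\alpha>2/\theta$.

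For $\alpha>1$ our conditions involve the \emph{reach} $R$ and its tail,
\[
\gamma:=\frac1{\alpha-1},\qquad R:=\omega^{-\gamma},\qquad G(r):=\pr(R\ge r)=F(r^{1-\alpha}).
\]
They enter through the identity
\begin{equation}\label{eq:G}
\pr(t_{0,d}\le zd)=G(dz^{-\gamma}),\qquad z>0 .
\end{equation}

\subsection{Main results}
The first theorem shows that, for $\alpha>1$ and non-degenerate $\omega$, the conclusion of \cite[Theorem~1.3]{CD26} holds if and only if $\E R^3<\infty$.

\begin{thm}[Linear growth and Gaussian fluctuations]\label{thm:main}
Let $\alpha>1$, and let $\omega$ have any law on $(0,\infty)$.
\begin{enumeratei}
\item $T_n/n$ converges to a constant $\mu\in[0,\infty)$, a.s.\ and in $L^p$ for all $p<\infty$. Moreover, $\mu>0$ if and only if $\E R^2<\infty$.
\item If $\E R^3<\infty$ and $\omega$ is non-degenerate, there is $\sigma^2\in(0,\infty)$ such that
\[
\E T_n=\mu n+O(1),\qquad \var(T_n)/n\to\sigma^2,\qquad (T_n-\mu n)/\sqrt n\tod\N(0,\sigma^2).
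\]
\item If $\E R^2<\infty=\E R^3$, then no subsequence of $(T_n-b_n)/\sqrt n$ is tight, whatever the constants $b_n$. In particular, $\var(T_n)/n\to\infty$.
\end{enumeratei}
\end{thm}

To describe case (iii), define the \emph{saving} $\varsigma_e:=(\mu d_e-t_e)_+$ and
\[
S_n:=\sum_{u=0}^{n-1}\sum_{v>u}\varsigma_{u,v},\qquad \rho(x):=\sum_{d\ge1}\pr(\varsigma_{0,d}\ge x).
\]
Thus $S_n$ is a sum of $n$ i.i.d.\ variables, and $\rho$ is the tail function of~\cite{CD26}. Also put
\[
V(x):=\int_0^xr^2G(r)\,dr=\tfrac13\E(R\wedge x)^3,\qquad H(x):=\int_x^\infty G(r)\,dr,\qquad Q(x):=\frac{V(x)}{x^2}+H(x).
\]

\begin{thm}[Reduction to an i.i.d.\ sum]\label{thm:reduce}
Let $\alpha>1$, $\E R^2<\infty=\E R^3$ and $a_n>0$. The sequence $(T_n-b_n)/a_n$ is tight for some constants $b_n$ if and only if
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\limsup_{n\to\infty}nQ(Ma_n)=0 .
\end{equation}
In that case $(T_n+S_n-c_n)/a_n\toP0$ for some constants $c_n$. The same holds along any subsequence.
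\end{thm}

For $1\le\beta<2$, let $\cS_\beta$ be the stable law with L\'evy measure $\beta|y|^{-\beta-1}\mathbf 1_{\{y<0\}}dy$. We center it to have mean zero if $\beta>1$ and median zero if $\beta=1$.

\begin{thm}[All limit laws in the linear regime]\label{thm:class}
Let $\alpha>1$ and $\E R^2<\infty=\E R^3$. There are $a_n>0$ and $b_n$ such that $(T_n-b_n)/a_n$ has a non-degenerate limit law if and only if one of the following two conditions holds.
\begin{enumeratei}
\item $V$ is slowly varying at infinity. Then $(T_n-\mu n)/a_n\tod\N(0,1)$, where $a_n\to\infty$ satisfies
\[
a_n^2\sim\kappa\,nV(a_n),\qquad \kappa:=\frac{2\mu^{3\gamma+2}}{(3\gamma+1)(3\gamma+2)} .
\]
\item $F$ is regularly varying at zero with an index $\theta$ such that $\beta:=\theta(\alpha-1)-1\in[1,2)$. Then $(T_n-b_n)/a_n\tod\cS_\beta$, where $n\rho(a_n)\to1$. Here $b_n=\mu n$ if $\beta>1$, and $b_n=\med T_n$ if $\beta=1$.
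\end{enumeratei}
\end{thm}

In particular, the regular variation assumed in \cite[Theorem~1.7]{CD26} is necessary.

Now let $F$ be regularly varying with index $\theta>0$ and let $\alpha=1+2/\theta$. Theorem~\ref{thm:class} applies if $\E R^2<\infty$. Otherwise $\mu=0$. Put $\Lambda(y):=\int_0^yrG(r)\,dr$, and for large $x$ define $y(x)$, $s(x)$ and $\eps(x)$ by
\begin{equation}\label{eq:s}
y(x)^2=x^2\Lambda(y(x)),\qquad s(x):=\Lambda(y(x))^{-1/\theta},\qquad \eps(x):=x^2G(y(x)).
\end{equation}
The first equation has a unique positive solution, since $\Lambda(y)/y^2=\int_0^1uG(uy)\,du$ is continuous and non-increasing, and decreases strictly to zero for large $y$.

\begin{thm}[The critical exponent]\label{thm:crit}
Let $F$ be regularly varying at zero with index $\theta>0$, let $\alpha=1+2/\theta$, and suppose $\E R^2=\infty$. Put $\bar m(x):=(1+1/\theta)^{1/\theta}s(x)$, and choose $D_n\to\infty$ with $n\eps(D_n)/D_n\to\theta$. Then
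\[
\frac{T_n}{n\,\bar m(n)}\to1\ \text{ in $L^p$ for all $p<\infty$},\qquad\text{and}\qquad
\frac{T_n-\med T_n}{D_n\,\bar m(D_n)}\tod\cS_1 .
\]
\end{thm}

For smaller $\alpha$ the limit is a continuum passage time. Let $\Pi$ be a Poisson process on $\{(x,y,t):x<y,\ t>0\}$ with intensity $\theta t^{\theta-1}(y-x)^{-\alpha\theta}dx\,dy\,dt$. A point $(x,y,t)$ allows a jump between $x$ and $y$, in either direction, at cost $t$. Let $\cT^\lambda$ be the infimum of the cost of going from $0$ to $1$ with finitely many jumps, when one may also walk along $\dR$ at cost $\lambda$ per unit length. Let $\cT:=\sup_\lambda\cT^\lambda$.

\begin{thm}[The sublinear regime]\label{thm:sub}
Let $F$ be regularly varying at zero with index $\theta>0$, and let $2/\theta<\alpha<1+2/\theta$. Choose $\phi$ with $n^2F(\phi(n)n^{-\alpha})\to1$. Then $T_n/\phi(n)\tod\cT$, with convergence of all moments. The variable $\cT$ is non-degenerate, and $0<\cT<\infty$ a.s.
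\end{thm}

So for regularly varying $F$, the normalized passage time has a non-degenerate limit for every $\alpha>2/\theta$. For a power law, the cases not treated in~\cite{CD26} read as follows.

\begin{cor}\label{cor:power}
Suppose that $F(t)\sim c_Ft^\theta$ as $t\downarrow0$.
\begin{enumeratei}
\item If $\alpha=1+3/\theta$, then
$\displaystyle\frac{T_n-\mu n}{\sqrt{n\log n}}\tod\N\Big(0,\frac{c_F\,\mu^{\theta+2}}{(\theta+1)(\theta+2)}\Big)$.
\item If $\alpha=1+2/\theta$, then
$\displaystyle\frac{(\log n)^{1/\theta}}{n}\,T_n\toP\Big(\frac{\theta+1}{c_F\,\theta}\Big)^{1/\theta}$ and
$\displaystyle\theta\log n\,\Big(\frac{T_n}{\med T_n}-1\Big)\tod\cS_1$.
\item If $2/\theta<\alpha<1+2/\theta$, then $c_F^{1/\theta}n^{2/\theta-\alpha}\,T_n\tod\cT$.
\end{enumeratei}
\end{cor}

Indeed, $V(x)\sim c_F\log x$ in (i), while $\Lambda(y)\sim c_F\log y$ and $\eps(x)\sim1/\log x$ in (ii). For example, mean-one exponential weights and $\alpha=3$ give $T_n\sim2n/\log n$ in probability.

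\begin{rem}[What is not covered]
We do not treat $\alpha\le2/\theta$, where $T_n$ is subpolynomial, or the conjecture of~\cite{CD26} in higher dimension. We do not revisit the process-level limits and geodesic counts of that paper. In the $1$-stable cases we identify the centering $\med T_n$ only to first order.
\end{rem}

\subsection{Heuristics: savings and a running time constant}
Suppose that travel on scale $d$ costs $m(d)$ per unit length. Adding an edge of length $d$ should then lower the passage time by $(m(d)d-t_e)_+$. When $m(d)\to\mu>0$, these savings add up to $S_n$. By~\eqref{eq:G}, $S_n$ has finite mean exactly when $\E R^2<\infty$, and finite variance exactly when $\E R^3<\infty$.

When $F(t)\sim c_Ft^\theta$ and $\alpha=1+2/\theta$, every scale contributes, and the savings on one scale lower the cost seen by the next. Taking expectations suggests
\[
m'(x)=-\frac{c_F}{\theta+1}\,\frac{m(x)^{\theta+1}}{x}.
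\]
The solutions of this equation have the asymptotics of Corollary~\ref{cor:power}(ii), whatever the initial value.

\subsection{Main idea and contribution}
The proofs in~\cite{CD26} rest on tail estimates for regeneration blocks, which need a polynomial margin in $\alpha$. We study the effect of a single edge instead.
\begin{enumeratei}
\item \emph{Linearization.} Deleting a long edge raises the passage time by approximately its saving (Proposition~\ref{prop:infl}). We apply the Efron--Stein inequality to the passage time \emph{plus} the total saving. The leading terms cancel, and no rate of convergence is needed.
\item \emph{The critical flow.} The same proposition, summed over the edges that cross one point, gives a rigorous version of the equation for $m$.
\item \emph{Removal of the walking cost.} In the sublinear regime, path counting and an average over scales show that walking at a high price does not help.
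\end{enumeratei}

\subsection{Literature review}
The closest work is~\cite{CD26}. The saving, the function $\rho$ with its Beta-function constant, and the use of hubs in this model come from there, and Gaussian behavior at $\alpha=1+3/\theta$ is anticipated in its Remark~1.9. Regeneration in one-dimensional first-passage percolation was used earlier by Ahlberg~\cite{Ahl15}. Dey and Kim~\cite{DK26} gain moments from edge-disjoint routes, and Lemma~\ref{lem:local} uses this idea with a growing number of routes.

With exponential weights the model is Mollison's simple epidemic. The link between finite speed and the second moment of the contact distribution goes back to~\cite{Mol72}. The growth exponents on $\dZ^d$ were found in~\cite{CD16}, which leaves open the growth rate at $\alpha=2d+1$ and an exact criterion for linear growth. Upper bounds for general weights, away from the critical values, are in~\cite{CDK26}, where matching lower bounds are announced. Hallatschek and Fisher~\cite{HF14} predict a logarithmic correction at the critical value by a scaling argument. They also outline bounds without logarithmic factors in the power-law regime.

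The recursive bridging in Lemma~\ref{lem:upper} follows~\cite{Bis04,CD16,HF14}. Related continuum metrics appear in~\cite{Ken17,DFH23,BH26}, and those results are not used here. Bounding the variance of a passage time edge by edge is due to Kesten~\cite{Kes93}. Section~\ref{sec:clt} is a stabilization argument in the spirit of Kesten and Lee~\cite{KL96} and Penrose~\cite{Pen01}.

\subsection{Notation}
Intervals consist of integers unless stated otherwise, and $|I|$ is the length of $I$. An edge $\{u,v\}$ with $u<v$ \emph{crosses} $x$ if $u<x<v$, and \emph{covers} $x$ if $u\le x<v$. We write $T_\cE$ for the passage time using only edges of a set $\cE$, and $T_I$ when $\cE$ is the set of edges inside $I$. Since $T_I$ need not have any moments, we use the capped crossing times
\[
X_I:=T_I(\min I,\max I)\wedge|I|^2,\qquad X_n:=X_{[0,n]},\qquad m(n):=\E X_n/n .
\]
The cap is \emph{inactive} in $I$ if $T_I(x,y)<|I|^2$ for all $x,y\in I$. The symbol $O(n^{-\infty})$ means $O(n^{-p})$ for every $p$. Constants $c,C$ may depend on $\alpha$ and $F$.

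We use the uniform convergence theorem, Potter's bounds, Karamata's theorem and asymptotic inversion for regularly varying functions \cite[\S1.5]{BGT87}. We also use the Efron--Stein inequality \cite[Theorem~3.1]{BLM13}. It says that if $Z\in L^2$ is a function of finitely many weights and $Z_e$ does not depend on $\omega_e$, then
\begin{equation}\label{eq:ES}
\var Z\le\frac12\sum_e\E(\nabla_eZ)^2\le\sum_e\E(Z-Z_e)^2 .
\end{equation}
Here $\nabla_eZ$ is the change in $Z$ when $\omega_e$ is replaced by an independent copy. Finally, spreading the time of each edge over the points it covers gives, for every path $\pi$,
\begin{equation}\label{eq:cover}
t(\pi)\ge\sum_{x\text{ covered by }\pi}\min\{t_e/d_e:\ e\in\pi\text{ covers }x\}.
\end{equation}

\subsection{Organization}
Section~\ref{sec:local} contains moment bounds. Section~\ref{sec:edges} proves the law of large numbers and the single-edge estimate. Section~\ref{sec:clt} proves the central limit theorem, and Section~\ref{sec:stable} treats the rest of the linear regime. Sections~\ref{sec:crit} and~\ref{sec:sub} treat the critical and sublinear regimes. Section~\ref{sec:sub} depends only on Section~\ref{sec:local}.

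\section{Local control}\label{sec:local}

\subsection{Moments without an upper-tail assumption}
\begin{lem}[Local routes]\label{lem:local}
Let $\alpha>0$ and $p\ge1$. Then $\|T(x,y)\|_p\le C_p|x-y|$. If $|I|=n$ and $\cE$ contains all but at most one of the edges in $I$ of length at most $n^{1/4}$, then
\[
\|T_\cE(x,y)\wedge n^2\|_p\le C_p|x-y|,\qquad x,y\in I .
\]
In particular, the cap is inactive in $I$ with probability $1-O(n^{-\infty})$.
\end{lem}

\begin{proof}
By the triangle inequality we may take $y=x+1$. Fix $a$ with $F(a)\ge1/2$. For an integer $k\le n^{1/4}$, at least $k-1$ other vertices $z\in I$ are within distance $k$ of both $x$ and $x+1$. The routes $x\to z\to x+1$ are edge-disjoint, and at most one of them uses the missing edge. Hence
\[
\pr\big(T_\cE(x,x+1)>2ak^\alpha\big)\le(3/4)^{k-2}.
\]
This proves the bound, because $n^{2p}(3/4)^{n^{1/4}}$ is bounded. For $T$ the same inequality holds for all $k$. The last claim follows from Markov's inequality and a union bound.
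\end{proof}

\subsection{The three growth scales}
We attach a scale $\phi$ to each of three regimes.
\begin{itemize}[leftmargin=2.6em]
\item[(L)] $\alpha>1$ and $\E R^2<\infty$. Here $\phi(x):=x$.
\item[(C)] The hypotheses of Theorem~\ref{thm:crit} hold. Here $\phi(x):=xs(x)$.
\item[(P)] The hypotheses of Theorem~\ref{thm:sub} hold. Here $\phi$ is as in that theorem, so it is regularly varying with index $\Gamma:=\alpha-2/\theta\in(0,1)$.
\end{itemize}
Values on a bounded initial range play no role, and we take them bounded away from $0$ and $\infty$. In all three regimes, $\phi(k)\le C\phi(d)$ for $1\le k\le d$.

In (C) we have $\theta=2\gamma$, and $G$ is regularly varying with index $-2$. So $\Lambda$ is slowly varying and unbounded, and $y^2G(y)/\Lambda(y)\to0$ \cite[Proposition~1.5.9a]{BGT87}. It follows that $y(x)=xs(x)^{-\gamma}$ is regularly varying with index $1$, and that $s$ and $\eps$ are slowly varying and tend to zero. From~\eqref{eq:G} and~\eqref{eq:s} we get
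\begin{align}
\pr(t_{0,d}\le z\phi(d))&=(z^\theta+o(1))\,\eps(d)d^{-2}\quad\text{uniformly for bounded }z,\label{eq:Ctail}\\
s(2x)^{-\theta}-s(x)^{-\theta}&=\int_{y(x)}^{y(2x)}rG(r)\,dr\sim(\log2)\,\eps(x)s(x)^{-\theta}.\label{eq:sflow}
\end{align}
In (P), formula~\eqref{eq:Ctail} holds with $\eps\equiv1$.

\begin{lem}[Upper bound]\label{lem:upper}
In each of the three regimes, for $p\ge1$ and distinct $x,y\in I$,
\[
\|T_I(x,y)\wedge|I|^2\|_p+\|T(x,y)\|_p\le C_p\,\phi(|x-y|).
\]
\end{lem}

\begin{proof}
Both variables are at most $X_{[x,y]}$ outside an event of probability $O(|x-y|^{-\infty})$. On that event we use Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality. So it suffices to prove $\|X_n\|_p\le C_p\phi(n)$. In (L) this is Lemma~\ref{lem:local}.

In (C) and (P), fix $\delta\in(0,1/8)$ such that $\phi(u)\le\phi(n)/8$ for $u\in[\delta n,2\delta n]$ and large $n$. Call $\{u,v\}$ a \emph{bridge} if $u,n-v\in[\delta n,2\delta n]$ and $t_{u,v}\le A_0\phi(n)$, where $A_0\ge1$ is chosen below. By~\eqref{eq:Ctail}, for large $n$ a bridge exists with probability
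\[
q_n\ge1-\exp\big(-\tfrac12\delta^2A_0^\theta\eps(n)\big).
\]
The bridges are independent of the weights inside the two halves of $[0,n]$.

Suppose that $\|X_k\|_p\le A\phi(k)$ for all $k<n$, where $A\ge4A_0$. If there is a bridge, use the first one together with optimal paths in $[0,u]$ and $[v,n]$. Otherwise cross the two halves in turn. The caps in all these subintervals are inactive with probability $1-O(n^{-\infty})$. Therefore
\[
\E X_n^p\le A^p\phi(n)^p\big[(1-q_n)\chi_n^p+2^{-p}q_n\big]+O(n^{-\infty}),\qquad
\chi_n:=\frac{\phi(\lfloor n/2\rfloor)+\phi(\lceil n/2\rceil)}{\phi(n)} .
\]
In (C), $\chi_n\le1+C\eps(n)$ by~\eqref{eq:sflow}. In (P), $\chi_n\le2$ for large $n$. In both cases we can fix $A_0$ so that the bracket is at most $1-\eps(n)/4$ for large $n$. The induction thus closes for $n\ge n_0$, with $n_0$ independent of $A$. Choose $A$ large enough for the values $n<n_0$.
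\end{proof}

\section{Useful edges and their influence}\label{sec:edges}
In this section we assume (L) or (C), except in the proof of Theorem~\ref{thm:main}(i).

\subsection{Useful edges}
For $e=\{u,v\}$, let $B_e$ be the passage time from $u$ to $v$ inside $[u,v]$ without using $e$, with $B_e=\infty$ if $d_e=1$. Call $e$ \emph{useful} if $t_e\le B_e$. An edge that is not useful can be replaced by a strictly faster path of shorter edges inside it. So all infima defining $T$ and $T_I$ may be taken over self-avoiding paths of useful edges. Define
\[
g(d):=d^{-10}+\sum_{k\ge1}k^{-3\gamma-2}\,\pr\big(t_{0,d}\le k\phi(d)\big).
\]

\begin{lem}[Edge estimate]\label{lem:edge}
Let $d_e=d$ and $z\ge0$, and let $W\ge0$ be a function of the weights other than $\omega_e$. Then
\begin{equation}\label{eq:edge}
\E\big(W;\,t_e\le B_e+z\phi(d)\big)\le C_z\|W\|_2\,g(d).
\end{equation}
In \textup{(C)} we have $g(d)\le C\eps(d)d^{-2}$. In \textup{(L)} we have
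\begin{equation}\label{eq:gsum}
\sum_dd\,g(d)<\infty,\qquad \sum_d\Big(\frac dx\wedge1\Big)^2g(d)\le CQ(x)\quad(x\ge1),
\end{equation}
and $\sum_dd^2g(d)<\infty$ if $\E R^3<\infty$.
\end{lem}

\begin{proof}
The case $d=1$ of~\eqref{eq:edge} is trivial. For $d\ge2$, let $I_1,I_2$ be the two halves of $[u,v]$, and let $B':=X_{I_1}+X_{I_2}+z\phi(d)$. Then $B_e+z\phi(d)\le B'$ outside an event of probability $O(d^{-\infty})$, which contributes at most $C\|W\|_2d^{-10}$. By independence,
\[
\E(W;t_e\le B')\le\sum_{k\ge1}\E\big(W;B'>(k-1)\phi(d)\big)\,\pr(t_e\le k\phi(d)).
\]
The first factor is at most $C_z\|W\|_2k^{-3\gamma-2}$, by Cauchy--Schwarz and Lemma~\ref{lem:upper}. This proves~\eqref{eq:edge}.

In (C), Potter's bounds and $G\le1$ give $G(y/w)\le Cw^3G(y)$ for all $y,w\ge1$. Take $y=y(d)$ and $w=k^\gamma$. In (L), note that $Q(x)=\int_0^\infty(r/x\wedge1)^2G(r)\,dr$. Comparing sums with integrals gives, for $w\ge1$,
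\[
\sum_dd\,G(d/w)\le Cw^2\E R^2,\qquad \sum_d(d/x\wedge1)^2G(d/w)\le Cw^3Q(x).
\]
Again take $w=k^\gamma$. The last claim follows from $x^2Q(x)\le\E R^3/3$.
\end{proof}

By Kronecker's lemma in (L) and Karamata's theorem in (C),
\begin{equation}\label{eq:small}
\sum_{k\le r}k\phi(k)g(k)=o(\phi(r)),\quad\text{and in (C) this sum is at most }C\phi(r)\eps(r).
\end{equation}

\subsection{Cutting a path}
For $J=[u,v]$ and $1\le r\le\infty$, put
\[
\Delta_J^r:=\sup_{a<u<b}\big(T_J(u,b\wedge v)\wedge|J|^2\big)+\sup_{a<v<b}\big(T_J(a\vee u,v)\wedge|J|^2\big).
\]
Both suprema run over useful edges $\{a,b\}$ of length at most $r$, and an empty supremum is zero. Write $t(\pi\cap J)$ for the total time of the edges of $\pi$ inside $J$.

\begin{lem}[Cutting]\label{lem:cut}
Let $\pi$ be a self-avoiding path of useful edges from $(-\infty,u]$ to $[v,\infty)$. Suppose that no edge of $\pi$ longer than $r$ crosses $u$ or $v$. Then $X_J\le t(\pi\cap J)+\Delta_J^r$. Moreover,
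\[
\E(\Delta_J^r)^j\le C\sum_{k\le r}k\,\phi(k\wedge|J|)^jg(k),\qquad j=1,2 .
\]
\end{lem}

\begin{proof}
Follow $\pi$ from its last visit to $(-\infty,u]$ until its next visit to $[v,\infty)$. Only the first and last edges of this piece can fail to lie in $J$. If the first edge $\{a,b\}$ crosses $u$, replace it by an optimal path in $J$ from $u$ to $b\wedge v$. Treat the last edge symmetrically, unless it has already been replaced. This gives the inequality.

For the moments, bound the $j$-th power of each supremum by a sum over edges. Fewer than $k$ edges of length $k$ cross a given point, and those crossing $u$ or $v$ do not lie in $J$. Now apply~\eqref{eq:edge} and Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Law of large numbers}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Lemma~\ref{lem:local} and the subadditive ergodic theorem give $T_n/n\to\mu=\inf_n\E T_n/n$, a.s.\ and in $L^p$.

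Let $\zeta:=\inf\{t_e/d_e:e\text{ covers }0\}$. By~\eqref{eq:cover}, $\mu\ge\E\zeta$. If $\E R^2<\infty$, then $\pr(\zeta<z)\le\sum_dd\,G(dz^{-\gamma})\to0$ as $z\downarrow0$. Hence $\mu>0$.

Suppose that $\E R^2=\infty$. Fix $\delta>0$, an integer $L$ with $\E(T_L-\mu L)_+\le\delta L$, and $K\ge L$. Since $\sum_dd\,G(d\delta^{-\gamma})=\infty$, there is $K'$ such that a given point is covered, with probability at least $3/4$, by an edge with $K\le d_e\le K'$ and $t_e\le\delta d_e$. Among such edges in $[0,n]$, the Vitali covering lemma selects non-overlapping ones whose total length $\ell$ is at least a third of the number of covered points. Thus $\E\ell\ge(n-2K')/4$.

The selected edges leave at most $n/K+1$ gaps. Split each gap into blocks $[jL,(j+1)L]$ and at most $2L$ unit steps. The triangle and Cauchy--Schwarz inequalities give
\[
T_n\le\delta n+\mu(n-\ell)+\sum_{0\le j<n/L}\big(T(jL,jL+L)-\mu L\big)_+
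+\Big[2L\Big(\frac nK+1\Big)\sum_{x=0}^{n-1}T(x,x+1)^2\Big]^{1/2}.
\]
Taking expectations yields $\mu\le\frac34\mu+2\delta+C\sqrt{L/K}$. Let $K\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:first}
\begin{enumeratei}
\item In \textup{(L)}, the sequence $X_n-T_n$ is tight, and for $j=1,2$,
\[
\E|X_n-T_n|^j\le C\sum_kk(k\wedge n)^jg(k),\qquad |\E X_n-\mu n|\le C\sum_kk(k\wedge n)g(k)=o(n).
\]
\item In \textup{(L)} and \textup{(C)}, $nm(n)\asymp\phi(n)$ and $X_n/(nm(n))\toP1$.
\end{enumeratei}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:cut},
\[
-(T_n-n^2)_+\le X_n-T_n\le\Delta_{[0,n]}^\infty .
\]
The left side has moments $O(n^{-\infty})$, so the first bound follows. Also $\Delta_{[0,n]}^\infty=\Delta^r_{[0,n]}$ with probability at least $1-C\sum_{k>r}kg(k)$, and $\E\Delta_{[0,n]}^r\le C_r$. This gives tightness.

Apply Lemma~\ref{lem:cut} to a path from $0$ to $Kn$ and each interval $[in,(i+1)n]$. This gives $K\E X_n\le\E T_{Kn}+K\E\Delta^\infty_{[0,n]}$. Let $K\to\infty$ to get the upper bound on $\E X_n-\mu n$. The lower bound follows from $\E T_n\ge\mu n$.

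(ii) In (L) this follows from (i). In (C), the probability that a given point is covered by an edge with $d_e\le n$ and $t_e\le\delta s(n)d_e$ is at most
\[
\sum_{d\le n}d\,G\big(d(\delta s(n))^{-\gamma}\big)\le C\delta^\theta s(n)^\theta\Lambda(\delta^{-\gamma}y(n))\longrightarrow C\delta^\theta .
\]
For small $\delta$, inequality~\eqref{eq:cover} gives $\E X_n\ge\delta\phi(n)/2$ for large $n$. The matching upper bound is Lemma~\ref{lem:upper}. By~\eqref{eq:ES} and the bound~\eqref{eq:Ymom} below, whose proof does not use the present lemma,
\[
\var X_n\le Cn\sum_{d\le n}\phi(d)^2g(d)\le C\phi(n)^2\eps(n)=o(\phi(n)^2).\qedhere
\]
\end{proof}

\subsection{The influence of a long edge}
A set $\cE$ of edges in $[0,n]$ is \emph{admissible} if it contains all edges in $[0,n]$ of length at most $n^{1/4}$, and if $\{u,v\}\in\cE$ implies that all edges inside $[u,v]$ belong to $\cE$. Optimal paths for $T_\cE$ then use only useful edges. Put
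\[
X_\cE:=T_\cE(0,n)\wedge n^2,\qquad Y_e:=X_{\cE\setminus e}-X_\cE\quad(e\in\cE).
\]
For $e=\{u,v\}$ of length $d$, write $T':=T_{\cE\setminus e}$ and
\[
U_e:=\min\{T'(0,u)+T'(v,n),\ T'(0,v)+T'(u,n)\},\qquad A_e:=(X_{\cE\setminus e}-U_e)_+ .
\]
Then $A_e$ does not depend on $\omega_e$. Since $X_\cE=\min\{X_{\cE\setminus e},\,t_e+U_e\}$,
\begin{equation}\label{eq:YA}
Y_e=(A_e-t_e)_+,\qquad A_e\le T'(u,v)\wedge n^2\le B_e .
\end{equation}
Outside an event of probability $O(d^{-\infty})$, $B_e$ is at most the sum of the capped crossing times of the two halves of $[u,v]$. Lemmas~\ref{lem:local} and~\ref{lem:upper} therefore give $\|A_e\|_p\le C_p\phi(d)$. By~\eqref{eq:edge},
\begin{equation}\label{eq:Ymom}
\E Y_e^p\le C_p\,\phi(d)^pg(d),\qquad p\ge1 .
\end{equation}

\begin{prop}[Influence of a long edge]\label{prop:infl}
Let $d\to\infty$ and let $m_d\sim m(d)$. Then $A_e/(d\,m_d)\toP1$ and
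\[
\E\big|Y_e-(d\,m_d-t_e)_+\big|^j=o\big(\phi(d)^jg(d)\big),\qquad j=1,2 .
\]
In \textup{(L)} this is uniform over $n$, admissible $\cE$ and $e\in\cE$ of length $d$. In \textup{(C)} it is uniform over those $\cE$ with no edge longer than $Kd$, for any fixed $K$.
\end{prop}

\begin{proof}
Let $J=[u,v]$. Consider the event on which
\begin{itemize}[leftmargin=2em]
\item $e$ is not useful,
\item no useful edge of $\cE$ longer than $d$ crosses $u$ or $v$,
\item $T_\cE(0,n)<n^2$ and the cap is inactive in $J$.
\end{itemize}
The second condition fails with probability at most $C\sum_{k>d}kg(k)$ in (L), and at most $C\sum_{d<k\le Kd}kg(k)\le C_K\eps(d)$ in (C). By Lemmas~\ref{lem:local} and~\ref{lem:edge}, the event has probability $1-o(1)$.

On this event $T'=T_\cE$ and $A_e\le B_e=X_J$. Let $\pi$ be an optimal path for $T_\cE(0,n)$. Its first visit to $[u,\infty)$ is at a point $b\in J$, and its last visit to $(-\infty,v]$ is at a point $a\in J$. The part of $\pi$ before $b$ and the part after $a$ contain no edge inside $J$. They share no edge, since a shared edge would cross both $u$ and $v$. Joining $b$ to $u$ and $v$ to $a$ inside $J$ gives
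\[
U_e\le t(\pi)-t(\pi\cap J)+\Delta_J^d .
\]
Together with Lemma~\ref{lem:cut}, this yields
\[
X_J-2\Delta_J^d\le A_e\le X_J .
\]
By~\eqref{eq:small}, $\E\Delta_J^d=o(\phi(d))$. Lemma~\ref{lem:first}(ii) now proves the first claim.

All moments of $A_e/\phi(d)$ are bounded, so $\|A_e-d\,m_d\|_4=o(\phi(d))$. By~\eqref{eq:YA},
\[
\big|Y_e-(d\,m_d-t_e)_+\big|\le|A_e-d\,m_d|\,\mathbf 1_{\{t_e\le B_e+C\phi(d)\}} .
\]
Apply~\eqref{eq:edge} with $W=|A_e-d\,m_d|^j$.
\end{proof}

\section{Gaussian fluctuations: proof of Theorem~\ref{thm:main}(ii)}\label{sec:clt}
Assume that $\E R^3<\infty$ and that $\omega$ is non-degenerate. Then $\sum_dd^2g(d)<\infty$. Lemma~\ref{lem:first}(i) and dominated convergence give
\begin{equation}\label{eq:XT}
\E T_n=\mu n+O(1),\qquad \E(X_n-T_n)^2=o(n).
\end{equation}

\subsection{Hubs}
Call $x$ a \emph{hub} if $\{x,x+1\}$ is the only useful edge covering $x$. If $x\in[u,v]$ is a hub, then
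\begin{equation}\label{eq:add}
T_{[u,v]}(u,v)=T_{[u,x]}(u,x)+T_{[x,v]}(x,v).
\end{equation}
We need the existence of hubs, but no bound on their spacing. Fix $0<a<b$ with $\pr(\omega\le a)>0$ and $\pr(\omega\ge b)>0$. Let $\cH$ be the event that $0$ is a hub after $\omega_{0,1}$ has been set equal to $b$.

\begin{lem}\label{lem:hub}
We have $\pr(\cH)>0$. Moreover, resample the weight of a fixed edge $e$. With probability tending to one as $k\to\infty$, on each side of $e$ and within distance $k$ of it there is a point that is a hub both before and after the resampling.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:edge} there is $K$ such that, with probability at least $1/2$, every edge $f$ that covers $0$ and has $d_f>K$ satisfies $t_f>B_f+2bd_f$. Replace the weights inside $[-K,K]$ by independent copies. With positive probability the new weights are at most $b$ on the edges of length one and at least $b$ on the others. Suppose that both events occur, and set $\omega_{0,1}=b$.

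An edge inside $[-K,K]$ of length $d\ge2$ is not useful, because $bd^\alpha>bd$. An edge $f$ covering $0$ and not inside $[-K,K]$ has $d_f>K$, and $t_f$ is unchanged. The value of $B_f$ has increased by at most $2bK$: in the old optimal route, replace the part between the first and last visits to $[-K,K]$ by unit steps. So $f$ is not useful. This proves $\pr(\cH)>0$.

On $\cH\cap\{\omega_{0,1}\le b\}$ the origin is a hub. By ergodicity, an interval of length $L$ contains a hub with probability tending to one as $L\to\infty$. The event that $0$ is a hub can be approximated by events depending on finitely many weights. Hence the probability that resampling $\omega_e$ changes the status of $x$ tends to zero as $|x|\to\infty$. Take $L$ large, and then take two intervals of length $L$ far to the left and right of $e$.
\end{proof}

\subsection{Central limit theorem}
Fix $L$, and let $Z:=X_n-\sum_{0\le j<\lfloor n/L\rfloor}X_{[jL,(j+1)L]}$. We claim that
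\begin{equation}\label{eq:blocks}
\lim_{L\to\infty}\limsup_{n\to\infty}\var(Z)/n=0 .
\end{equation}
An edge lies in at most one block. By~\eqref{eq:Ymom}, $\E(\nabla_eZ)^2\le Cd_e^2g(d_e)$ and $\|\nabla_eZ\|_4\le Cd_e$. Fix $D$ and $k$, and split the first sum in~\eqref{eq:ES} into three parts.

Edges longer than $D$ contribute at most $Cn\sum_{d>D}d^2g(d)$. Among the other edges, those not lying in a block at distance more than $k$ from its ends contribute at most $Cn(k+D)/L$ for large $n$. For each remaining edge, \eqref{eq:add} shows that $\nabla_eZ=0$ if the common hubs of Lemma~\ref{lem:hub} exist and the caps in $[0,n]$ and in its block are inactive in both environments. By Cauchy--Schwarz these edges contribute at most $C_Dn(\delta_k+O(L^{-\infty}))^{1/2}$, where $\delta_k\to0$ for fixed $D$. Letting $n$, $L$, $k$ and $D$ tend to infinity in this order proves~\eqref{eq:blocks}.

Put $\sigma_n^2:=\var(X_n)/n$. The block times are i.i.d., so~\eqref{eq:blocks} gives $\lim_L\limsup_n|\sigma_n-\sigma_L|=0$. Hence $\sigma_n$ converges to some $\sigma<\infty$. The classical central limit theorem for the blocks and~\eqref{eq:blocks} give $(X_n-\E X_n)/\sqrt n\tod\N(0,\sigma^2)$. By~\eqref{eq:XT} both conclusions pass to $T_n$.

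It remains to show that $\sigma>0$. For $0\le x<n$, let $f_x(w)$ be the mean of $T_n$ when $\omega_{x,x+1}$ is set equal to $w$. This function is non-decreasing. On the translate of $\cH$ by $x$, and with $w=b$, every path of useful edges from $0$ to $n$ uses $\{x,x+1\}$. So $f_x(b)-f_x(a)\ge(b-a)\pr(\cH)$. By orthogonality,
\[
\var T_n\ge\sum_{x=0}^{n-1}\var f_x(\omega_{x,x+1})\ge n\,\pr(\omega\le a)\,\pr(\omega\ge b)\,(b-a)^2\,\pr(\cH)^2 .
\]
This completes the proof of Theorem~\ref{thm:main}(ii).\qed

\section{Anomalous fluctuations: proof of Theorems~\ref{thm:reduce} and~\ref{thm:class}}\label{sec:stable}
Assume that $\E R^2<\infty=\E R^3$. Then $Q$ is continuous and decreases to zero, $x^2Q(x)\to\infty$, and $xH(x)\to0$. In particular, \eqref{eq:tight} forces $a_n/\sqrt n\to\infty$. So Theorem~\ref{thm:main}(iii) follows from Theorem~\ref{thm:reduce}. Put $z_0:=(\mu/2)^{-\gamma}$, so that $\pr(t_{0,d}\le\mu d/2)=G(z_0d)$.

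\subsection{Proof of Theorem~\ref{thm:reduce}}
The argument is the same along any subsequence.

\step{Step 1: linearization.}
Assume~\eqref{eq:tight}. Fix a large $M$ and put $D:=Ma_n$. The set $\cE$ of edges in $[0,n]$ of length at most $D$ is admissible for large $n$. Let $S':=\sum_{e\in\cE}\varsigma_e$.

By Lemma~\ref{lem:edge}, outside an event of probability at most $CnQ(D)$, no longer edge in $[0,n]$ is useful or has positive saving. Then $X_n=X_\cE$, and $S_n-S'$ is at most the total saving of the edges crossing $n$. This total is a.s.\ finite, and its law does not depend on $n$. Recall also that $X_n-T_n$ is tight.

Apply~\eqref{eq:ES} with $Z=X_\cE+S'$ and $Z_e=X_{\cE\setminus e}+S'-\varsigma_e$. Then $Z-Z_e=\varsigma_e-Y_e$. Proposition~\ref{prop:infl} with $m_d=\mu$ gives a bounded sequence $\eta(d)\to0$ such that
\begin{equation}\label{eq:lin}
\var(X_\cE+S')\le n\sum_{d\le D}\eta(d)d^2g(d)=o\big(nD^2Q(D)\big)=o(a_n^2).
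\end{equation}
Here we used~\eqref{eq:gsum} and $D^2Q(D)\to\infty$. Similarly,
\begin{equation}\label{eq:varS}
\var S'\le CnD^2Q(D).
\end{equation}
Put $c_{n,M}:=\E(X_\cE+S')$. For every $\delta>0$ we have shown that
\begin{equation}\label{eq:cM}
\limsup_n\pr\big(|T_n+S_n-c_{n,M}|>\delta a_n\big)\le C\limsup_nnQ(Ma_n).
\end{equation}
Letting $M\to\infty$ gives $(T_n+S_n-c_n)/a_n\toP0$ with $c_n=\med(T_n+S_n)$. In the same way, \eqref{eq:varS} shows that $(S_n-\med S_n)/a_n$ is tight. Hence so is $(T_n-\med T_n)/a_n$.

\step{Step 2: tightness excludes very large savings.}
Now assume that $(T_n-b_n)/a_n$ is tight. We may replace $a_n$ by $a_n\vee\sqrt n$, because~\eqref{eq:tight} for the new sequence forces the two sequences to agree eventually. Then $(X_n-b_n)/a_n$ is tight too. We claim that
\begin{equation}\label{eq:H}
nH(x_n)\to0\quad\text{whenever }x_n/a_n\to\infty .
\end{equation}
Suppose instead that $nH(x_n)\ge c$ along a subsequence. Call an edge in $[0,n]$ \emph{fast} if $\lfloor x_n/z_0\rfloor\le d_e\le n/2$ and $t_e\le\mu d_e/2$. The number $N$ of fast edges satisfies
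\[
\E N\ge\frac n{2z_0}\big(H(x_n)-H(z_0n/2)\big)\ge c'>0
\]
for large $n$. Independently of the weights, choose an edge $e$ with probability $\pr(e\text{ is fast})/\E N$, and resample its weight conditioned on being fast. Let $t_e^*$ and $X_n^*$ be the new values.

The new environment has density $N/\E N$, whose second moment is at most $1+1/c'$. So $(X_n^*-b_n)/a_n$ is tight. On the other hand, by~\eqref{eq:YA} and Proposition~\ref{prop:infl},
\[
X_n-X_n^*=(A_e-t_e^*)_+-(A_e-t_e)_+\ge\mu d_e/4
\]
with probability tending to one. Since $d_e/a_n\to\infty$, this is a contradiction.

\step{Step 3: tightness implies~\eqref{eq:tight}.}
If~\eqref{eq:tight} fails, there are a subsequence and $x_n$ with $x_n/a_n\to\infty$ and $nQ(x_n)\ge c>0$. Increasing $x_n$, we may assume that $nQ(x_n)=c$. By~\eqref{eq:H}, $nV(x_n)/x_n^2\to c$. Since $Q(Mx)\le V(x)/(Mx)^2+H(x)$, the sequence $x_n$ satisfies~\eqref{eq:tight}. As $(T_n-b_n)/x_n\toP0$, Step~1 shows that $S_n$ lies within $o(x_n)$ of a constant, with probability tending to one.

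Put $D:=\sqrt{a_nx_n}$. By~\eqref{eq:H}, with probability tending to one only edges of length at most $D$ contribute to $S_n$. Their savings are independent and bounded by $\mu D=o(x_n)$. Since $\sum_d\E\varsigma_{0,d}<\infty$, their total variance is at least
\[
n\Big(\sum_{d\le D}\frac{\mu^2d^2}4G(z_0d)-C\Big)\ge c'nV(z_0D)\ge c'n\big(V(x_n)-x_n^2H(z_0D)\big)\ge c''x_n^2 .
\]
Lindeberg's theorem now gives a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:class}}
Let $\nu$ be the measure on $(0,\infty)$ with $\nu[x,\infty)=\rho(x)$. Expanding the logarithm of each factor, and using $\sum_d(\E\varsigma_{0,d})^2<\infty$, we get for fixed $t$
\[
\E e^{itS_n/a_n}=\exp\Big\{n\int(e^{ity/a_n}-1)\,\nu(dy)+O(n/a_n^2)\Big\}.
\]
So when $a_n/\sqrt n\to\infty$, the convergence criterion for infinitely divisible laws \cite[Theorem~15.14]{Kal02} applies. It says that $S_n/a_n$, suitably shifted, converges to a law with L\'evy measure $\nu_*$ and Gaussian variance $\tau^2$ if and only if
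\begin{equation}\label{eq:ID}
n\rho(a_nx)\to\nu_*[x,\infty),\qquad \frac n{a_n^2}\int_0^{a_nx}y^2\nu(dy)\to\tau^2+\int_0^xy^2\nu_*(dy)
\end{equation}
at all continuity points $x>0$.

Put $h(r):=r(\mu-1/r)^{-\gamma}$ for $r>1/\mu$. This function has a single critical point, and $h(r)\ge\mu^{-\gamma}r$. By~\eqref{eq:G} and the substitution $u=1/(\mu r)$,
\begin{equation}\label{eq:mellin}
\rho(x)=\sum_{d>x/\mu}G\big(xh(d/x)\big),\qquad
\int_{1/\mu}^\infty h(r)^{-w}dr=\mu^{(1+\gamma)w-1}\mathrm B(\gamma w+1,w-1)\quad(\operatorname{Re}w>1).
\end{equation}

\step{Sufficiency.}
In case (ii), $G$ is regularly varying with index $-1-\beta$. By~\eqref{eq:mellin} and Potter's bounds, $\rho(x)\sim\mu^{\theta\alpha-1}\mathrm B(\theta+1,\beta)\,xG(x)$, as in \cite[Lemma~5.1]{CD26}. By Karamata's theorem, $Q(x)\sim CxG(x)$. So~\eqref{eq:tight} holds, and~\eqref{eq:ID} holds with $\nu_*[x,\infty)=x^{-\beta}$ and $\tau=0$. Thus $-S_n/a_n$ converges to $\cS_\beta$, after centering at its mean if $\beta>1$ and at its median if $\beta=1$.

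In case (i), $x^3G(2x)\le V(2x)-V(x)=o(V(x))$. Hence $x^2H(x)=o(V(x))$ by Karamata's theorem. So $Q(x)\sim V(x)/x^2$, condition~\eqref{eq:tight} holds, and $nH(\delta a_n)\to0$ for every $\delta>0$. For fixed $w>0$ we have $\sum_{d\le D}d^2G(wd)\sim w^{-3}V(D)$. By~\eqref{eq:G} and dominated convergence,
\[
\sum_{d\le D}\E\varsigma_{0,d}^2=\int_0^\mu2(\mu-z)\sum_{d\le D}d^2G(dz^{-\gamma})\,dz\sim V(D)\int_0^\mu2(\mu-z)z^{3\gamma}dz=\kappa V(D).
\]
Take $D=\delta_na_n$ with $\delta_n\to0$ slowly enough. With probability tending to one, longer edges do not contribute to $S_n$, and their mean contribution is $o(a_n)$ by Karamata's theorem. Lindeberg's theorem gives $(S_n-\E S_n)/a_n\tod\N(0,1)$.

Theorem~\ref{thm:reduce} transfers these limits to $T_n$, and it remains to check the centering $\mu n$. In the cases concerned, $Q$ is regularly varying with index $-\beta$, where $1<\beta\le2$, and $nQ(a_n)\asymp1$. By~\eqref{eq:gsum} and summation by parts, $\sum_{d>x}dg(d)\le CxQ(x)$. Return to Step~1 above, and add the edges longer than $D=Ma_n$ to $\cE$ one at a time, in order of length. Each intermediate set is admissible. By~\eqref{eq:Ymom} and Lemma~\ref{lem:first}(i),
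\[
|c_{n,M}-\mu n-\E S_n|\le Cn\sum_{d>D}dg(d)+C\sum_dd(d\wedge n)g(d)\le CnDQ(D)+Cn^2Q(n).
\]
The first term is at most $CM^{1-\beta}a_n$ for large $n$. The second is $n^{2-\beta+o(1)}=o(a_n)$, because $2-\beta<1/\beta$. By~\eqref{eq:cM} we may therefore take $c_n=\mu n+\E S_n$.

\step{Necessity.}
Suppose that $(T_n-b_n)/a_n$ has a non-degenerate limit. By Theorem~\ref{thm:reduce}, so does a shift of $S_n/a_n$. Since $S_n$ is an i.i.d.\ sum, the limit is stable with some index $\beta\in(0,2]$, and $a_{n+1}/a_n\to1$ \cite[\S\S VIII.3, XVII.5]{Fel71}.

If $\beta=2$, then~\eqref{eq:ID} gives $n\rho(a_nx)\to0$ for all $x>0$. Since $\rho(\mu x/2)\ge\sum_{d\ge x}G(z_0d)$, we get $nH(a_n)\to0$. Also $\liminf nQ(a_n)>0$, since otherwise the truncation in Step~1 with $D=a_n$, together with~\eqref{eq:varS}, would make the limit degenerate. Hence $a_n^2H(a_n)/V(a_n)\to0$. By monotonicity, $x^2H(x)/V(x)\to0$. As $V(2x)-V(x)\le4x^2H(x)$, the function $V$ is slowly varying.

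If $\beta<2$, then $n\rho(a_nx)\to cx^{-\beta}$ with $c>0$. So $\rho$ is regularly varying with index $-\beta$ \cite[\S VIII.8, Lemma~3]{Fel71}. From $\rho(\mu x/2)\ge(x-1)G(2z_0x)$ we get $G(x)\le C\rho(x)/x$ for large $x$. By Helly's theorem, the monotone functions $r\mapsto xG(xr)/\rho(x)$ have subsequential limits as $x\to\infty$. Each limit has the form $r^{-1-\beta}f(r)$ with $f$ bounded. Apply~\eqref{eq:mellin} to $\rho(xz)/\rho(x)$. Potter's bounds justify dominated convergence, which gives
\[
\int_{1/\mu}^\infty f(zh(r))\,h(r)^{-1-\beta}\,dr=1\qquad\text{for all }z>0 .
\]
In the variable $\log z$ this is a convolution equation with an integrable kernel. The Fourier transform of the kernel is the integral in~\eqref{eq:mellin} on the line $\operatorname{Re}w=1+\beta$, where it has no zeros. By Wiener's theorem, the translates of such a kernel span a dense subspace of $L^1(\dR)$ \cite[Chapter~9]{Rud91}. So the equation has at most one bounded solution, up to null sets, and a positive constant is a solution. Therefore $xG(xr)/\rho(x)\to c'r^{-1-\beta}$ for all $r>0$. Thus $F(t)=G(t^{-\gamma})$ is regularly varying with index $\theta=\gamma(1+\beta)$. Finally, $\E R^2<\infty$ forces $\beta\ge1$.\qed

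\section{The critical exponent: proof of Theorem~\ref{thm:crit}}\label{sec:crit}
Assume (C). We know from Lemma~\ref{lem:first} that $m(n)\asymp s(n)$.

\subsection{The running time constant}
\begin{prop}\label{prop:flow}
We have $m(n)\sim\bar m(n)$.
\end{prop}

\begin{proof}
We first show that $m$ is slowly varying. Let $L\le n\le KL$ with $K$ fixed, and put $k=\lfloor n/L\rfloor$. Apply Lemma~\ref{lem:cut} with $r=n$ to $k$ consecutive blocks of length $L$, and use~\eqref{eq:small}. For the opposite bound, concatenate the blocks and use Lemma~\ref{lem:upper} on the remainder. For large $L$ this gives
\[
k\E X_L-C_K\phi(n)\eps(n)\le\E X_n\le k\E X_L+C\phi(L).
\]
Hence $|m(n)/m(L)-1|\le CL/n+o(1)$. If $n'\asymp n$, compare both $m(n)$ and $m(n')$ with $m(\lfloor\delta n\rfloor)$ and let $\delta\to0$. This shows that $m(n')/m(n)\to1$.

Next fix $\delta\in(0,1)$. Let $\cE_0$ consist of the edges in $[0,2n]$ that do not cross $n$ or have length at most $\delta n$. By concatenation, Lemma~\ref{lem:cut} and~\eqref{eq:small}, for large $n$,
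\[
-O(n^{-\infty})\le2\E X_n-\E X_{\cE_0}\le2\E\Delta_{[0,n]}^{\delta n}\le C\delta\,\phi(n)\eps(n).
\]
Add the other edges of $[0,2n]$ one at a time, in order of length. Each intermediate set is admissible. By Proposition~\ref{prop:infl} and~\eqref{eq:Ctail}, adding an edge of length $d$ lowers the mean by
\[
\phi(d)\int_0^{m(d)/s(d)}\pr(t_{0,d}\le z\phi(d))\,dz+o(\phi(d)g(d))
=(1+o(1))\,\frac{m(n)^{\theta+1}s(n)^{-\theta}\eps(n)}{(\theta+1)\,d},
\]
uniformly for $\delta n<d\le2n$. There are $\min(d-1,2n-d+1)$ such edges of length $d$, and
\[
\sum_{\delta n<d\le2n}\frac{\min(d-1,2n-d+1)}d\sim(2\log2-\delta)\,n .
\]
Since $2\E X_n-\E X_{2n}=2n(m(n)-m(2n))$, letting $\delta\to0$ gives
\[
m(n)-m(2n)\sim\frac{\log2}{\theta+1}\,m(n)^{\theta+1}s(n)^{-\theta}\eps(n).
\]
By~\eqref{eq:sflow}, this is equivalent to
\[
m(2n)^{-\theta}-m(n)^{-\theta}\sim\frac\theta{\theta+1}\big(s(2n)^{-\theta}-s(n)^{-\theta}\big).
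\]
Sum over powers of two and use $s(n)^{-\theta}\to\infty$. This proves the claim along powers of two, and slow variation extends it to all $n$.
\end{proof}

\subsection{The stable limit}
Write $D=D_n$ and $a_n=D\bar m(D)$. Then $D=n^{1+o(1)}$ and $D=o(n)$.

\step{Removing the restriction.}
We show that $(X_n-T_n)/a_n\toP0$. By Lemma~\ref{lem:upper}, $T_n<K\phi(n)$ with probability at least $1-C/K$. Since $\alpha\theta>2$, Potter's bounds give
\[
\sum_{d>n}d\,\pr(t_{0,d}\le K\phi(n))\le C_K\eps(n),\qquad
\sum_{D<d\le n}dg(d)\le C\eps(D)(n/D)^{1/2}\le C\eps(D)^{1/2}.
\]
Both bounds tend to zero. So, with probability $1-o(1)$, no path of useful edges with time at most $K\phi(n)$ crosses $0$ or $n$ by an edge longer than $D$. On these two events Lemma~\ref{lem:cut} gives $0\le X_n-T_n\le\Delta_{[0,n]}^D$. By~\eqref{eq:small} the right side has mean $o(a_n)$, which proves the claim.

Lemma~\ref{lem:first}(ii) and Proposition~\ref{prop:flow} now give $T_n/(n\bar m(n))\toP1$. By Lemma~\ref{lem:upper} the convergence holds in every $L^p$.

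\step{Linearization.}
Fix $0<\delta<1<M$. Let $\cE$ be the set of edges in $[0,n]$ of length at most $MD$, and put
\[
S':=\sum_{e\in\cE,\ d_e>\delta D}\big(\bar m(D)d_e-t_e\big)_+ .
\]
For large $n$, $\pr(X_n\ne X_\cE)\le Cn\sum_{d>MD}g(d)\le C/M$. Apply~\eqref{eq:ES} as in~\eqref{eq:lin}, using~\eqref{eq:Ymom} for $d\le\delta D$ and Proposition~\ref{prop:infl} for $d>\delta D$. This gives
\[
\var(X_\cE+S')\le Cn\sum_{d\le\delta D}s(d)^2\eps(d)+o\Big(n\sum_{d\le MD}s(d)^2\eps(d)\Big)\le(C\delta+o(1))\,a_n^2 .
\]

\step{Conclusion.}
Mark each edge in $[0,n]$ by $(r,z)=\big(d_e/D,\ t_e/(\bar m(D)d_e)\big)$. By~\eqref{eq:Ctail} and the choice of $D$, the marks in $(\delta,M]\times[0,1]$ converge to a Poisson process of intensity $(\theta+1)r^{-2}dr\,\theta z^{\theta-1}dz$. Hence $S'/a_n$ converges to the sum of $r(1-z)$ over that process. On $(0,\infty)\times[0,1]$, the set $\{r(1-z)>x\}$ has mass
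\[
(\theta+1)\int_x^\infty(1-x/r)^\theta r^{-2}dr=\frac1x .
\]
So, as $\delta\to0$ and $M\to\infty$, the negatives of these Poisson sums converge to $\cS_1$ after suitable shifts. The errors in the two previous steps vanish in the same limit. Thus a shift of $T_n/a_n$ converges to $\cS_1$. Since $\cS_1$ has a unique median, we may center at $\med T_n$.\qed

\section{The sublinear regime: proof of Theorem~\ref{thm:sub}}\label{sec:sub}
Assume (P). Choose $\eta\in(0,\theta)$ with $\alpha(\theta-\eta)>2$ and $(\alpha-1)(\theta\pm\eta)<2$. Potter's bounds and $F\le1$ give, for all large $r$, all $d\ge1$ and all $z>0$,
\begin{equation}\label{eq:potter}
\pr(t_{0,d}\le z\phi(r))\le Cr^{-2}\max_\pm\big(z(d/r)^{-\alpha}\big)^{\theta\pm\eta}.
\end{equation}
Summing over $d$, we obtain
\begin{equation}\label{eq:Psum}
\sum_{d\le r}d\,\pr\big(t_{0,d}\le zd\phi(r)/r\big)+\sum_{d>r}d\,\pr\big(t_{0,d}\le z\phi(r)\big)\le C\max_\pm z^{\theta\pm\eta}.
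\end{equation}
Replace each nearest-neighbor time by its minimum with $\lambda\phi(n)/n$. Write $t^\lambda(\pi)$ for the resulting time of a path, and $T_n^\lambda\le T_n$ for the resulting passage time from $0$ to $n$.

\subsection{Fixed walking cost}
\begin{lem}\label{lem:walk}
For fixed $\lambda>0$, we have $T_n^\lambda/\phi(n)\tod\cT^\lambda$, and $\cT^\lambda>0$ a.s.
\end{lem}

\begin{proof}
Divide lengths by $n$ and times by $\phi(n)$. Walking from $0$ to $1$ costs at most $\lambda$, so only paths of cost at most $\lambda$ matter.

Consider the probability that a given point is covered by an edge whose length $d$ and time $t$ satisfy $t\le\min(zd,\lambda)$. By~\eqref{eq:potter} and dominated convergence, it is at most some $\delta(z)$ for all large $n$, where $\delta(z)\to0$ as $z\downarrow0$. Let $z<\lambda$. By Markov's inequality and~\eqref{eq:cover}, with probability at least $1-4\delta(z)$, every path of cost at most $\lambda$ from $0$ to a point at distance at least $M$ costs at least $Mz/2$. An integer $M>2\lambda/z$ therefore confines all such paths to $[-M,M]$. The choice $M=1$ shows that no limit law has an atom at zero.

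Inside $[-M,M]$, replace all edges of length at most $\delta'$ by walking. This raises the optimal cost by at most the sum of $\lambda d$ over such edges with $t\le\lambda d$. By~\eqref{eq:potter}, the mean of this sum tends to zero as $\delta'\to0$, uniformly in large $n$. The same two estimates hold for $\Pi$, with integrals in place of sums.

The remaining edges have endpoints in $[-M,M]$, length greater than $\delta'$ and time at most $\lambda$. By independence and regular variation, they converge as a point process to the corresponding restriction of $\Pi$, which is finite. The optimal cost is a continuous function of finitely many such points. Let $\delta'\to0$ and then $z\to0$.
\end{proof}

\subsection{Removing the walking cost}
\begin{prop}\label{prop:walk}
We have $\lim_{\lambda\to\infty}\limsup_{n\to\infty}\E(T_n-T_n^\lambda)/\phi(n)=0$.
\end{prop}

\begin{proof}
For an integer $r$, an \emph{$r$-itinerary} is a sequence of $k\ge0$ distinct edges $e_1,\dots,e_k$, each longer than $r$ and each given an orientation. Its \emph{gaps} $J_0,\dots,J_k$ are the intervals between $0$ and the start of $e_1$, between the end of $e_i$ and the start of $e_{i+1}$, and between the end of $e_k$ and $n$. Put $w:=\sum_i|J_i|$ and
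\[
\widehat T^r:=\inf\Big\{\sum_it_{e_i}+C_1\phi(r)\big(k+1+w/r\big)\Big\},
\]
where the infimum runs over $r$-itineraries.

\step{Step 1: filling the gaps.}
For a suitable $C_1$ and all $r\ge\sqrt n$,
\begin{equation}\label{eq:fill}
\E(T_n\wedge n)\le\E\widehat T^r .
\end{equation}
Indeed, condition on the edges longer than $r$ and choose a nearly optimal itinerary. Cut $J_i$ into at most $1+|J_i|/r$ pieces $[x,y]$ of length at most $r$. For each piece, $T(x,y)\wedge n\le T_{[x,x+r]}(x,y)\wedge r^2$. This bound is independent of the conditioning, and its mean is at most $C_1\phi(r)$ by Lemma~\ref{lem:upper}.

\step{Step 2: from a path to an itinerary.}
Suppose that $\lambda\phi(n)/n\ge\phi(r)/r$, and let $\pi$ be a self-avoiding path from $0$ to $n$. Form the union of its vertices and of the real intervals spanned by its edges of length at most $r$. The longer edges of $\pi$ link the components of this set. A self-avoiding chain of components, from the one containing $0$ to the one containing $n$, defines an $r$-itinerary. Its edges belong to $\pi$. Its gaps lie in different components, so they are disjoint. Put
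\[
\zeta_x:=\frac{\phi(r)}r\wedge\min\{t_e/d_e:\ e\text{ covers }x,\ d_e\le r\},\qquad
\Sigma:=\sum_i\sum_{[x,x+1]\subset J_i}\zeta_x .
\]
By~\eqref{eq:cover}, this itinerary satisfies $\Sigma\le t^\lambda(\pi)$.

\step{Step 3: counting itineraries.}
Let $\sigma_j:=\phi(r)^{-1}\sum_{jr\le x<(j+1)r}\zeta_x$. These variables are independent for even $j$. By~\eqref{eq:Psum} and Markov's inequality, $\pr(\sigma_j\le z/2)\le Cz^{\theta-\eta}$ for $z<1$. So there is $C_2$ with $\E e^{-C_2\sigma_j}\le e^{-4}$ for all large $r$. A gap $J$ contains at least $|J|/(2r)-2$ intervals $[jr,(j+1)r]$ with $j$ even. For a fixed itinerary with disjoint gaps, therefore,
\[
\E e^{-C_2\Sigma/\phi(r)}\le\prod_ie^{8-2|J_i|/r}.
\]
Let $\psi(z):=\min(z^2,\sqrt z)$ and fix an integer $K\ge1$. By~\eqref{eq:Psum} and integration by parts, there is $C_3=C_3(K)$ such that, for all large $r$,
\[
r\sum_{d>r}\E e^{-C_3\psi(t_{0,d}/\phi(r))}\le\tfrac1{12}e^{-K-8}.
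\]
Define
\[
Z_r:=\sum\exp\Big\{Kk+\frac wr-\frac{C_2\Sigma}{\phi(r)}-C_3\sum_i\psi\Big(\frac{t_{e_i}}{\phi(r)}\Big)\Big\},
\]
where the sum runs over $r$-itineraries with disjoint gaps. An itinerary is determined by the signed lengths of its edges and of its first $k$ gaps. Its edge times are independent of each other and of $\Sigma$. Since $\sum_{x\in\dZ}e^{-|x|/r}\le3r$,
\[
\E Z_r\le e^8\sum_{k\ge0}\Big(3re^{K+8}\cdot\frac{2e^{-K-8}}{12r}\Big)^k=2e^8 .
\]
Each exponent in the definition of $Z_r$ is at most $\log Z_r\le Z_r$. The itinerary of Step~2 thus satisfies
\begin{equation}\label{eq:count}
\phi(r)\Big(Kk+\frac wr\Big)\le C_2t^\lambda(\pi)+C_3\sum_{e\in\pi,\ d_e>r}\phi(r)\,\psi\Big(\frac{t_e}{\phi(r)}\Big)+\phi(r)Z_r .
\end{equation}

\step{Step 4: averaging over scales.}
Discard from this itinerary the edges of length at most $Kr$. What remains is a $Kr$-itinerary with at most $k$ edges and total gap length at most $w+kKr$. For large $r$ we have $\phi(Kr)\le2K^\Gamma\phi(r)$, so
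\begin{equation}\label{eq:coarse}
\widehat T^{Kr}\le t^\lambda(\pi)+4C_1K^{\Gamma-1}\phi(r)\big(Kk+w/r+K\big).
\end{equation}
Fix $N$, and take $r_j:=\lfloor2^{-j}n\rfloor$ for $N<j\le2N$. Then $\phi(r_j)/\phi(n)\to2^{-j\Gamma}$. So the assumption of Step~2 holds for all these scales when $\lambda\ge4^N$ and $n$ is large. Since $\psi(z)/z=\min(z,z^{-1/2})$ is summable along geometric sequences,
\[
\sum_j\phi(r_j)\,\psi\big(t/\phi(r_j)\big)\le Ct\qquad\text{for all }t>0,
\]
with $C$ independent of $N$. Insert~\eqref{eq:count} into~\eqref{eq:coarse}, average over $j$, and take the infimum over $\pi$. Then take expectations, and use~\eqref{eq:fill} and $\E T_n^\lambda\le C\phi(n)$. For large $n$ we obtain
\[
\E(T_n\wedge n)\le\E T_n^\lambda+CK^{\Gamma-1}\Big(1+\frac{C_3(K)}N+K2^{-N\Gamma}\Big)\phi(n),
\]
with $C$ independent of $K$, $N$ and $\lambda$. Also $\E(T_n-n)_+\le\E T_n^2/n=o(\phi(n))$. Let $n$, $\lambda$, $N$ and $K$ tend to infinity in this order, and recall that $\Gamma<1$.
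\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By Lemmas~\ref{lem:upper} and~\ref{lem:walk}, $\E\cT^\lambda\le C$ and $\cT^\lambda>0$. So $\cT^\lambda\uparrow\cT\in(0,\infty)$ a.s. Lemma~\ref{lem:walk} and Proposition~\ref{prop:walk} give $T_n/\phi(n)\tod\cT$. The moments converge by Lemma~\ref{lem:upper}.

Fix $z>0$. By Lemma~\ref{lem:upper}, there is $\delta\in(0,1/8)$ such that $\pr(T_{[0,u]}(0,u)\le z\phi(n)/3)\ge1/2$ for $u\in[\delta n,2\delta n]$ and large $n$. With probability bounded below, some edge $\{u,v\}$ with $u,n-v\in[\delta n,2\delta n]$ has time at most $z\phi(n)/3$. By independence, $\liminf_n\pr(T_n\le z\phi(n))>0$. Hence $\pr(\cT\le z)>0$ for every $z>0$. Since $\cT>0$ a.s., it is non-degenerate.
\end{proof}

\end{document}
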